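\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\p}{\mathbf{p}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cj}[1]{$\overline{#1}$}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Quatroids and Euler characteristics of cubic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

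\begin{document}

\begin{abstract}
The quatroid of eight distinct points in $\bbP^2_\bbC$ records which triples lie on lines and which sextuples lie on conics. Brysiewicz, Gesmundo and Steiner determined, with computer assistance, the number of rational cubics through a generic realization of every quatroid. We give a short proof of their theorem which treats all quatroids at once. The number is zero if four points are on a line or seven are on a conic. Otherwise it is $12-2r+e$, where $r$ counts the line and conic conditions and $e$ counts certain pairs of them. The proof consists of an Euler characteristic computation and a dimension count.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This note concerns a question studied by Brysiewicz, Gesmundo and Steiner \cite{BGS}:
\begin{center}
\emph{How many rational cubics contain eight points of $\bbP^2=\bbP^2_\bbC$\\ which are subject to prescribed line and conic conditions?}
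\end{center}
Throughout, a \emph{conic} is irreducible, and a \emph{rational cubic} is an irreducible singular cubic. When no conditions are prescribed, the answer is the classical number $12$.

Let $\calP\subset(\bbP^2)^8$ be the space of configurations $\p=(p_1,\ldots,p_8)$ of distinct points. Let $\calQ=(\calI,\calJ)$ consist of a set $\calI$ of triples and a set $\calJ$ of sextuples in $\{1,\ldots,8\}$. The stratum $\calS_\calQ$ is the set of $\p\in\calP$ whose collinear triples are exactly those of $\calI$, and whose sextuples on a conic are exactly those of $\calJ$. If $\calS_\calQ$ is nonempty, $\calQ$ is called a \emph{quatroid}. Write $L_\p$ for the linear system of cubics through $\p$, and $\calD\subset\bbP^9$ for the hypersurface of singular cubics. Following \cite{BGS}, let $d_\p$ be the number of rational cubics through $\p$, each weighted by its multiplicity in $L_\p\cap\calD$, and let $d_\calQ$ be the generic value of $d_\p$ on $\calS_\calQ$.

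The main theorem of \cite{BGS}, Theorem 6.13 there, says that $d_\calQ$ is given by a list of $126$ cases \cite[Tables 4 and 5]{BGS}. Its proof determines the irreducible components of the strata, and bounds $d_\calQ$ from below by factoring the discriminant on an explicit pencil in each relevant case. Matching upper bounds come from the multiplicities and tangent cones of $\calD$. Each of these steps uses a computer. We know of no other proof in the literature.

We derive the list from a single formula. Call the elements of $\calI\cup\calJ$ the \emph{conditions} of $\calQ$. Two conditions are \emph{linked} if they are disjoint triples, or if they are a triple and a sextuple with exactly one common element. Let $r$ be the number of conditions and $e$ the number of unordered linked pairs, and set
\[
\delta_\calQ=12-2r+e.
\]
We prove that $d_\calQ=\delta_\calQ$, unless $\calQ$ puts four points on a line or seven on a conic, in which case $d_\calQ=0$. For example, $(\{123,145,167,246,357\},\emptyset)$ has five conditions and the one linked pair $\{246,357\}$, so $d_\calQ=3$.

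Section~\ref{sec:background} recalls three classical facts on cubics, and Section~\ref{sec:quatroids} relates the conditions of $\calQ$ to the reducible members of $L_\p$. In Section~\ref{sec:upper}, an Euler characteristic shows that at most $\delta_\calQ$ rational cubics pass through $\p$, with equality unless $L_\p$ has a member of one of four degenerate kinds. The key step is in Section~\ref{sec:generic}, where we fix such a cubic and move the points along it. To first order, the conditions of $\calQ$ then become independent linear equations with coefficients $0$ and $1$. As a result, the degenerate configurations have dimension at most $15-r$, while each component of $\calS_\calQ$ has dimension at least $16-r$. This gives the main result, Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} contains two complements, and the Appendix evaluates the formula on the list of \cite{BGS}.

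The tools are not new. Counting the $12$ nodal members of a generic pencil by Euler characteristic is classical, and its real version is due to Degtyarev and Kharlamov \cite{DK}; see \cite[Section 7.2.2]{Sot}. The degenerations of the pencil caused by line and conic conditions are discussed by Fiedler-Le Touz\'e \cite{Fie}. The possible singular fibres of rational elliptic surfaces were classified by Persson and Miranda \cite{Per,Mir}; we do not use this classification. Lemma~\ref{lem:independent} is the standard independence of the $(-2)$-curves on a weak del Pezzo surface, written in coordinates, and linked pairs are the edges of their Dynkin diagram; see \cite[Chapter 8]{Dol} and \cite{Lub}. Moving points along a fixed cubic is an infinitesimal form of the familiar use of its group law, as in the period map of Looijenga \cite{Loo}. Our contribution is to combine these tools into a uniform proof.

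\begin{remark}
The enumeration of the quatroids, the construction of points on their strata, and the irreducibility of the strata are separate theorems of \cite{BGS}. We neither use nor reprove them. Our argument applies to every nonempty stratum and gives the count on a dense open subset of each of its components.
\end{remark}

\section{Background on Pencils of Cubics}\label{sec:background}

There are six types of reduced singular plane cubics. Table~\ref{tab:types} lists the number $c(C)$ of irreducible components, the topological Euler characteristic $\chi(C)$, and the dimension of the family of all cubics of each type. The values of $\chi$ follow because each component is a sphere, with two points glued in the nodal case. The dimensions are parameter counts: for instance, a cuspidal cubic depends on $2$ parameters for the cusp, $1$ for its tangent, and $4$ more.

\begin{table}[htbp]
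\begin{tabular}{|l|c|c|c||l|c|c|c|}\hline
Type & $c$ & $\chi$ & dim & Type & $c$ & $\chi$ & dim\\ \hline\hline
Nodal cubic & 1 & 1 & 8 & Cuspidal cubic & 1 & 2 & 7\\
Conic+secant line & 2 & 2 & 7 & Conic+tangent line & 2 & 3 & 6\\
Triangle & 3 & 3 & 6 & Asterisk (concurrent lines) & 3 & 4 & 5\\ \hline
\end{tabular}
\medskip
\caption{Reduced singular cubics. On the left, $\chi=c$. On the right, $\chi=c+1$ and the family has dimension $8-c$.}
\label{tab:types}
\end{table}

A configuration $\p$ is \emph{B\'ezoutian} if no four of its points are on a line and no seven are on a conic. Equivalently, two triples of its quatroid share at most one element and two sextuples share at most four. We then call the quatroid B\'ezoutian as well. For $C\in L_\p$, let $s(C)$ be the number of points of $\p$ at which $C$ is singular.

\begin{lemma}\label{lem:pencil}
Let $\p$ be B\'ezoutian. Then $L_\p$ is a pencil with finitely many singular members, and distinct members have no common component. Moreover, one of the following holds.
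\begin{enumerate}
\item There are nine base points, and every member is smooth at all of them.
\item The base points are $p_1,\ldots,p_8$. Every member is smooth at all of them, except that one member has a double point at one $p_i$.
\end{enumerate}
In particular, $s(C)\le1$ for every member, and the number of base points is $9-\sum_{C\in L_\p}s(C)$.
\end{lemma}

\begin{proof}
The cubics through eight points, no four on a line and no seven on a conic, form a pencil whose general member is irreducible \cite[Corollary V.4.4]{Har}. Any two distinct members $C,C'$ span the pencil, so they have no common component, and their intersection multiplicity $\mu_q$ at a base point $q$ does not depend on their choice. By B\'ezout's Theorem, $\sum_q\mu_q=9$. Hence either there are nine base points, all with $\mu_q=1$, or the base points are the $p_i$, one with $\mu_q=2$ and seven with $\mu_q=1$.

Now $\mu_q>1$ exactly when the equations of $C$ and $C'$ have dependent differentials at $q$, that is, when some member is singular at $q$. Since $\mult_q(C)\mult_q(C')\le\mu_q\le2$ for any two members, such a member is unique and has a double point. Finally, the general member is smooth off the base points by Bertini's Theorem, so it is smooth.
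\end{proof}

\begin{lemma}\label{lem:transverse}
Let $\p$ be B\'ezoutian, and let $C\in L_\p$ be a nodal cubic with $s(C)=0$. Then $C$ has multiplicity one in $L_\p\cap\calD$.
\end{lemma}

\begin{proof}
The node $q$ is a nondegenerate critical point of an affine equation $f$ of $C$. By the implicit function theorem, each cubic polynomial $F$ near $f$ has a unique critical point $q(F)$ near $q$. Thus $\calD$ is locally the zero set of $\varphi_q(F)=F(q(F))$. The differential of $\varphi_q$ at $f$ is $g\mapsto g(q)$. It does not vanish on the pencil, because $q$ is not a base point by Lemma~\ref{lem:pencil}.
\end{proof}

The third fact is the infinitesimal form of Abel's Theorem. To see that it holds on singular and reducible cubics, we deduce it from the \emph{Euler--Jacobi formula} (see \cite[Section 5.2]{GH} or \cite[Section 1]{DD}): if $f,g\in\bbC[x,y]$ have degrees $n,m$ and exactly $nm$ distinct common zeros $q_i\in\bbC^2$, then
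\[
\sum_i\frac{h(q_i)}{(f_xg_y-f_yg_x)(q_i)}=0\qquad\text{for every polynomial $h$ with }\deg h\le n+m-3.
\]

\begin{lemma}\label{lem:abel}
Let $f,g\in\bbC[x,y]$ have degrees $3,m$ and exactly $3m$ distinct common zeros $q_i$. Let $g^t=g+th+O(t^2)$ be a holomorphic family of polynomials of degree at most $m$, and let $q_i(t)$ be holomorphic arcs with $q_i(0)=q_i$ and $f(q_i(t))=g^t(q_i(t))=0$. Write $q_i'(0)=a_i\cdot(-f_y,f_x)(q_i)$. Then $\sum_ia_i=0$.
\end{lemma}

\begin{proof}
The curves $f=0$ and $g=0$ meet transversally by B\'ezout's Theorem, so the $a_i$ are well defined. Differentiating $g^t(q_i(t))=0$ at $t=0$ gives $h(q_i)+a_i\cdot(f_xg_y-f_yg_x)(q_i)=0$. Since $\deg h\le m$, the Euler--Jacobi formula gives the claim.
\end{proof}

\section{Quatroids and reducible cubics}\label{sec:quatroids}

From here until Theorem~\ref{thm:main}, $\calQ$ is a B\'ezoutian quatroid. Let $\p\in\calS_\calQ$. For a condition $A$, let $\Gamma_A$ be the line or conic through the points indexed by $A$. It has degree $|A|/3$ and contains no other point of $\p$. We say that $A$ \emph{belongs to} $C\in L_\p$ if $\Gamma_A$ is a component of $C$, and we write $k(C)$ for the number of conditions belonging to $C$.

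\begin{lemma}\label{lem:reducible}
The pencil $L_\p$ has the following properties.
\begin{enumerate}
\item Each condition $A$ belongs to exactly one member. Every other member meets $\Gamma_A$ only at the points $p_i$ with $i\in A$, where it is smooth and transverse to $\Gamma_A$.
\item Every member is reduced, and a reducible member $C$ satisfies $c(C)+s(C)=k(C)+1$.
\item The sum of $c(C)+s(C)$ over the reducible members is $2r-e$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Part (1)}: Five points lie on a curve of degree two, and two points lie on a line. So $\Gamma_A$ is a component of some member, which is unique by Lemma~\ref{lem:pencil}. Any other member meets $\Gamma_A$ in the $3\deg\Gamma_A$ points indexed by $A$, and B\'ezout's Theorem gives the rest.

\noindent\underline{Part (2)}: A nonreduced cubic is supported on at most two lines, so it contains at most six points of $\p$. Let $C$ be a reducible member. Its components are smooth, and its singular points are the points where they meet. By Lemma~\ref{lem:pencil}, there are therefore $8+s(C)$ incidences between points of $\p$ and components of $C$. A component of degree $m$ contains at most $3m$ points of $\p$, with equality exactly when it is some $\Gamma_A$. These bounds add up to $9$. So all components attain their bound if $s(C)=1$, and all but one do if $s(C)=0$.

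\noindent\underline{Part (3)}: If $A$ and $B$ belong to different members, then by part (1) the curves $\Gamma_A$ and $\Gamma_B$ meet transversally and only at points of $\p$. Hence $|A\cap B|=\deg\Gamma_A\deg\Gamma_B$, and $A,B$ are not linked. By part (2), the conditions belonging to one reducible member are as follows.
\begin{center}
\begin{tabular}{|c|c|l|c|}\hline
$(c,s)$ & $k$ & Conditions & Linked pairs\\ \hline
$(2,0)$ & 1 & one triple or one sextuple & 0\\
$(2,1)$ & 2 & a triple and a sextuple sharing one element & 1\\
$(3,0)$ & 2 & two disjoint triples & 1\\
$(3,1)$ & 3 & three triples, exactly one pair of which meet & 2\\ \hline
\end{tabular}
\end{center}
Summing over the reducible members, we find $\sum k(C)=r$ and $\sum(k(C)-1)=e$. Therefore $\sum(k(C)+1)=2r-e$.
\end{proof}

\begin{lemma}\label{lem:independent}
The indicator vectors $\one_A\in\{0,1\}^8$ of the conditions of $\calQ$ are linearly independent.
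\end{lemma}

\begin{proof}
It suffices to work over $\bbR$. The form $\langle u,v\rangle=\sum_iu_iv_i-\frac19(\sum_iu_i)(\sum_iv_i)$ is positive definite on $\bbR^8$, since $(\sum_iu_i)^2\le8\sum_iu_i^2$. For distinct conditions $A$ and $B$, B\'ezout's Theorem gives
\[
\langle\one_A,\one_B\rangle=|A\cap B|-\deg\Gamma_A\deg\Gamma_B\le0.
\]
Write a linear relation as $\sum_{A\in X}\alpha_A\one_A=\sum_{B\in Y}\beta_B\one_B$, with $X,Y$ disjoint and all coefficients positive. The common value $u$ of the two sides satisfies $\langle u,u\rangle\le0$. Hence $u=0$, which forces $X=Y=\emptyset$.
\end{proof}

\section{Rational cubics through quatroid strata: an upper bound}\label{sec:upper}

Let $N_\p$ be the number of \emph{distinct} rational cubics through $\p$.

\begin{proposition}\label{prop:euler}
For every $\p\in\calS_\calQ$,
\begin{equation}\label{eq:defect}
\delta_\calQ-N_\p=\sum_{\text{singular }C\in L_\p}\bigl(\chi(C)-c(C)\bigr)+\sum_{\text{rational }C\in L_\p}s(C).
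\end{equation}
\end{proposition}

\begin{proof}
The Euler characteristic of complex varieties is additive over locally closed decompositions and multiplicative in fibre bundles. We compute it in two ways for
\[
W=\{(q,C)\in\bbP^2\times L_\p\mid q\in C\}.
\]
Let $b$ be the number of base points. The projection $W\to\bbP^2$ has fibre $\bbP^1$ over each base point and is an isomorphism elsewhere, so $\chi(W)=3+b$. Over the smooth members, the projection $W\to L_\p$ is a bundle of tori, so $\chi(W)$ is also the sum of $\chi(C)$ over the singular members. Since $b=9-\sum s(C)$ by Lemma~\ref{lem:pencil}, we obtain
\[
\sum_{\text{singular }C}\bigl(\chi(C)+s(C)\bigr)=12.
\]
On the other hand, Lemma~\ref{lem:reducible}(3) gives
\[
\sum_{\text{rational }C}c(C)+\sum_{\text{reducible }C}\bigl(c(C)+s(C)\bigr)=N_\p+2r-e.
\]
Subtracting the second identity from the first proves \eqref{eq:defect}.
\end{proof}

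By Table~\ref{tab:types}, every term on the right of \eqref{eq:defect} is nonnegative. We name the cubics which contribute a positive term.

\begin{definition}
A member of $L_\p$ is \emph{degenerate} if it is a cuspidal cubic, a conic+tangent, an asterisk, or a nodal cubic whose node is a point of $\p$.
\end{definition}

\begin{corollary}\label{cor:upper}
Every $\p\in\calS_\calQ$ satisfies $N_\p\le\delta_\calQ$. If $L_\p$ has no degenerate member, then $d_\p=N_\p=\delta_\calQ$.
\end{corollary}

\begin{proof}
The statements on $N_\p$ follow from \eqref{eq:defect}, and $d_\p=N_\p$ follows from Lemma~\ref{lem:transverse}.
\end{proof}

\section{Rational cubics through quatroid strata: generic equality}\label{sec:generic}

It remains to show that a generic configuration of $\calS_\calQ$ lies on no degenerate cubic. We do so by comparing dimensions.

\begin{lemma}\label{lem:lowerdim}
The stratum $\calS_\calQ$ is locally closed, and each of its irreducible components has dimension at least $16-r$.
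\end{lemma}

\begin{proof}
Three points are collinear exactly when a $3\times3$ determinant vanishes. Six points lie on a conic exactly when no three are collinear and a $6\times6$ determinant vanishes. Let $Z\subseteq\calP$ be the zero set of the $r$ determinants given by the conditions of $\calQ$. Inside $Z$, the stratum $\calS_\calQ$ is defined by the nonvanishing of the determinants of the triples outside $\calI$, and of those sextuples outside $\calJ$ which contain no triple of $\calI$. So $\calS_\calQ$ is open in $Z$. Since $\calP$ is smooth of dimension $16$, Krull's height theorem gives the bound.
\end{proof}

\begin{lemma}\label{lem:fixedcubic}
Fix a reduced cubic $C$ and $s\in\{0,1\}$. Let $F_{C,s}$ be the locally closed set of $\p\in\calS_\calQ$ which lie on $C$ and contain exactly $s$ singular points of $C$. Then
\[
\dim F_{C,s}\le
\begin{cases}
8-r-s&\text{if $C$ is irreducible},\\
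7-r+c(C)&\text{if $C$ is reducible}.
\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume that $F_{C,s}$ is nonempty. Give it the reduced structure, and let $\p$ be a smooth point. Choose generic affine coordinates, and let $f(x,y)$ be an equation of $C$. Every tangent vector to $F_{C,s}$ at $\p$ is the velocity of a holomorphic arc $\p(t)$ in $F_{C,s}$ with $\p(0)=\p$.

The $8-s$ points $p_i$ which are smooth on $C$ remain so for small $t$, and for these we write $p_i'(0)=a_i\cdot(-f_y,f_x)(p_i)$. If $s=1$, the remaining point must stay in the finite singular locus of $C$, so it does not move. Hence the coordinates $a_i$ embed the tangent space linearly in $\bbC^{8-s}$.

Let $A$ be one of the $r-k(C)$ conditions which do not belong to $C$ at $t=0$. By Lemma~\ref{lem:reducible}(1), $\Gamma_A$ meets $C$ exactly in the points indexed by $A$, and these are smooth on $C$. The points $p_i(t)$ with $i\in A$ lie on a unique line or conic, whose equation can be chosen holomorphic in $t$ by Cramer's rule. Lemma~\ref{lem:abel} now gives
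\[
\sum_{i\in A}a_i=0.
\]
These $r-k(C)$ equations are independent by Lemma~\ref{lem:independent}. So the tangent space has dimension at most $8-s-r+k(C)$. If $C$ is irreducible, then $k(C)=0$. If $C$ is reducible, then $k(C)=c(C)+s-1$ by Lemma~\ref{lem:reducible}(2).
\end{proof}

\begin{proposition}\label{prop:degenerate}
The set of $\p\in\calS_\calQ$ such that $L_\p$ has a degenerate member is constructible of dimension at most $15-r$.
\end{proposition}

\begin{proof}
For each of the four kinds of degenerate member, consider the constructible set of pairs $(\p,C)$ with $\p\in\calS_\calQ$ and $C\in L_\p$ of that kind. We bound its dimension by projecting to $C$ and applying Lemma~\ref{lem:fixedcubic} to the fibres.

Cuspidal cubics, conic+tangents and asterisks form families of dimension $8-c$, for $c=1,2,3$ respectively. In each case the fibre $F_{C,0}\cup F_{C,1}$ has dimension at most $7-r+c$. Nodal cubics form a family of dimension $8$, and the fibre $F_{C,1}$ has dimension at most $7-r$. So each of the four sets of pairs has dimension at most $15-r$, and so does its image in $\calS_\calQ$.
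\end{proof}

\begin{theorem}\label{thm:main}
Let $\calQ$ be any quatroid.
\begin{enumerate}
\item If $\calQ$ is not B\'ezoutian, then $d_\p=0$ for every $\p\in\calS_\calQ$.
\item If $\calQ$ is B\'ezoutian, then there is a dense Zariski open subset $U\subseteq\calS_\calQ$ on which
\[
d_\p=N_\p=12-2r+e.
\]
For $\p\in U$, each rational cubic through $\p$ is nodal and counts with multiplicity one, and each reducible cubic through $\p$ is a conic+secant or a triangle.
\end{enumerate}
Consequently, every entry in the $d_\calQ$ columns of \cite[Tables 4 and 5]{BGS} is correct.
\end{theorem}

\begin{proof}
Part (1) holds because, by B\'ezout's Theorem, a cubic through four points of a line or seven points of a conic contains that curve.

For part (2), remove from $\calS_\calQ$ the closure of the set in Proposition~\ref{prop:degenerate}, and call the result $U$. That closure has dimension at most $15-r$, so by Lemma~\ref{lem:lowerdim} it contains no component of $\calS_\calQ$. Thus $U$ is dense. For $\p\in U$ the pencil $L_\p$ has no degenerate member, and the claims follow from Corollary~\ref{cor:upper} and Table~\ref{tab:types}.

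Finally, we compare with the $126$ rows of \cite[Tables 4 and 5]{BGS}. Rows $6$, $7$, $14$, $23$ and $27$ put seven points on a conic, and rows $83$ to $126$ put four points on a line. Their entries are $0$, as in part (1). In each of the other $77$ rows, two triples share at most one element and two sextuples share at most four. These rows are listed in Table~\ref{tab:values}, and in all but row $63$ the entry of \cite{BGS} is $\delta_\calQ$. Row $63$ is marked there as not representable. Indeed, it has $\delta_\calQ=-2$, so its stratum is empty by Corollary~\ref{cor:upper}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Configurations on no rational cubic}
The bound of Corollary~\ref{cor:upper} holds at every point of a stratum. So if $2r-e=12$, then no configuration in $\calS_\calQ$ lies on a rational cubic. This happens in rows $32$, $33$, $41$, $59$ and $62$, which accounts for the B\'ezoutian non-rationality certificates of \cite[Section 7.1]{BGS}.

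\subsection{Special points of a stratum}
In \cite[Section 7.2]{BGS}, the authors expect that $d_\p$ drops below $d_\calQ$ only when a reducible cubic becomes a conic+tangent or an asterisk. The local computation of Lemma~\ref{lem:transverse} confirms this.

\begin{proposition}
Let $\calQ$ be B\'ezoutian and $\p\in\calS_\calQ$. If $L_\p$ contains no conic+tangent and no asterisk, then $d_\p=\delta_\calQ$.
\end{proposition}

\begin{proof}
Let $C=\{f=0\}$ be a reducible member and $\{g=0\}$ another member. The singularities of $C$ are $c(C)$ nodes. As in Lemma~\ref{lem:transverse}, near $C$ the hypersurface $\calD$ is a union of distinct smooth branches $\{\varphi_q=0\}$, one for each node $q$. If $q$ is not a point of $\p$, then $\varphi_q(f+tg)$ vanishes to order one at $t=0$. Otherwise, choose affine coordinates centred at $q$ in which $f=xy+\cdots$ and $g=\alpha x+\beta y+\cdots$, omitting terms of higher order. The two curves meet at $q$ with multiplicity two, so $\alpha\beta\ne0$. The critical point of $f+tg$ is $(-\beta t,-\alpha t)+O(t^2)$, and hence $\varphi_q(f+tg)=-\alpha\beta t^2+O(t^3)$.

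So $C$ has multiplicity $c(C)+s(C)$ in $L_\p\cap\calD$. Since $\calD$ has degree $12$, Lemma~\ref{lem:reducible}(3) gives $d_\p=12-(2r-e)$.
\end{proof}

\section*{Appendix}

Table~\ref{tab:values} evaluates $\delta_\calQ$, using the numbering and the labels of \cite[Tables 4 and 5]{BGS}. The symbol $\overline{ij}$ denotes the sextuple $\{1,\ldots,8\}\setminus\{i,j\}$, which is linked to a triple exactly when that triple contains $i$ and $j$. Linked conditions are joined by a dash. Thus $r$ is the number of conditions in a row and $e$ is the number of dashes.

\begin{table}[htbp]
\scriptsize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}[t]{|r|l|c|c|c|}\hline
No. & Conditions & $r$ & $e$ & $\delta_\calQ$\\ \hline\hline
1 & none & 0&0&12\\
2 & \cj{78} & 1&0&10\\
3 & \cj{78}, \cj{56} & 2&0&8\\
4 & \cj{78}, \cj{56}, \cj{34} & 3&0&6\\
5 & \cj{78}, \cj{56}, \cj{34}, \cj{12} & 4&0&4\\
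8 & 123 & 1&0&10\\
9 & 123, \cj{38} & 2&0&8\\
10 & 123--\cj{23} & 2&1&9\\
11 & 123, \cj{38}, \cj{27} & 3&0&6\\
12 & 123--\cj{12}, \cj{38} & 3&1&7\\
13 & 123, \cj{38}, \cj{27}, \cj{16} & 4&0&4\\
15 & 123, 145 & 2&0&8\\
16 & 123, 145, \cj{35} & 3&0&6\\
17 & 123, 145, \cj{18} & 3&0&6\\
18 & 123, 145--\cj{15} & 3&1&7\\
19 & 123, 145, \cj{35}, \cj{24} & 4&0&4\\
20 & 123, 145, \cj{35}, \cj{18} & 4&0&4\\
21 & 123, 145--\cj{14}, \cj{35} & 4&1&5\\
22 & 123, 145, \cj{35}, \cj{24}, \cj{18} & 5&0&2\\
24 & 123, 145, 167 & 3&0&6\\
25 & 123, 145, 167, \cj{18} & 4&0&4\\
26 & 123, 145, 167--\cj{17} & 4&1&5\\
28 & 123, 145, 167, 246 & 4&0&4\\
29 & 123, 145, 167--\cj{16}, 246 & 5&1&3\\
30 & 123, 145, 167, 246, 257 & 5&0&2\\
31 & 123--\cj{12}, 145, 167, 246, 257 & 6&1&1\\
32 & 123, 145, 167, 246, 257, 347 & 6&0&0\\
33 & 123, 145, 167--358--246, 257, 347 & 7&2&0\\
34 & 123, 145, 167--348--257, 246 & 6&2&2\\
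35 & 123--568, 145, 167--348--257, 246 & 7&3&1\\
36 & 123--478, 145, 167, 246, 257 & 6&1&1\\
37 & 123, 145, 167--258, 246 & 5&1&3\\
38 & 123--\cj{12}, 145, 167--258, 246 & 6&2&2\\
39 & 123, 145, 167--258, 246--357 & 6&2&2\\
40 & 123, 145--368, 167--258, 246--357 & 7&3&1\\
41 & 123--478, 145--368, 167--258, 246--357 & 8&4&0\\
42 & 123, 145--378--246, 167--258 & 6&3&3\\
43 & 123, 145, 167, 246--357 & 5&1&3\\
44 & 123, 145, 167--358--246 & 5&2&4\\ \hline
\end{tabular}\quad
\begin{tabular}[t]{|r|l|c|c|c|}\hline
No. & Conditions & $r$ & $e$ & $\delta_\calQ$\\ \hline\hline
45 & 123, 145, 167--248 & 4&1&5\\
46 & 123, 145, 167--248, \cj{18} & 5&1&3\\
47 & 123, 145--\cj{14}, 167--248 & 5&2&4\\
48 & 123, 145, 248--167--358 & 5&2&4\\
49 & 123, 145, 248--167--358, \cj{18} & 6&2&2\\
50 & 123, 145--368, 167--248 & 5&2&4\\
51 & 123, 145--368, 167--248, \cj{18} & 6&2&2\\
52 & 123--578, 145--368, 167--248 & 6&3&3\\
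53 & 123--578, 145--368, 167--248, \cj{18} & 7&3&1\\
54 & 123, 145, 246 & 3&0&6\\
55 & 123, 145, 246, \cj{34} & 4&0&4\\
56 & 123, 145, 246--\cj{24} & 4&1&5\\
57 & 123, 145, 246, \cj{34}, \cj{25} & 5&0&2\\
58 & 123--\cj{12}, 145, 246, \cj{34} & 5&1&3\\
59 & 123, 145, 246, \cj{34}, \cj{25}, \cj{16} & 6&0&0\\
60 & 123, 145, 246, 356 & 4&0&4\\
61 & 123, 145, 246, 356, \cj{34} & 5&0&2\\
62 & 123, 145, 246, 356, \cj{34}, \cj{25} & 6&0&0\\
63 & 123, 145, 246, 356, \cj{34}, \cj{25}, \cj{16} & 7&0&$-2$\\
64 & 123, 145, 246--357 & 4&1&5\\
65 & 123, 145, 246--357, \cj{34} & 5&1&3\\
66 & 123, 145, 246--357, \cj{34}, \cj{25} & 6&1&1\\
67 & 123--678--145, 246--357 & 5&3&5\\
68 & 123, 145--378--246 & 4&2&6\\
69 & 123, 145--378--246, \cj{34} & 5&2&4\\
70 & 123, 145--267 & 3&1&7\\
71 & 123, 145--267, \cj{25} & 4&1&5\\
72 & 123--\cj{12}, 145--267 & 4&2&6\\
73 & 123, 145--267, \cj{25}, \cj{17} & 5&1&3\\
74 & 123--468, 145--267 & 4&2&6\\
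75 & 123--468, 145--267, \cj{24} & 5&2&4\\
76 & 123--468, 145--267, \cj{24}, \cj{16} & 6&2&2\\
77 & 123--678--145 & 3&2&8\\
78 & 123--678--145, \cj{18} & 4&2&6\\
79 & 123--456 & 2&1&9\\
80 & 123--456, \cj{36} & 3&1&7\\
81 & 123--456, \cj{36}, \cj{25} & 4&1&5\\
82 & 123--456, \cj{36}, \cj{25}, \cj{14} & 5&1&3\\ \hline
\end{tabular}
\medskip
\caption{The value $\delta_\calQ=12-2r+e$ for the $77$ rows with no four points on a line and no seven on a conic.}
\label{tab:values}
\end{table}

\clearpage
\end{document}
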